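\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumitem,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\ASEP}{\textnormal{ASEP}(q,N)}

\begin{document}
\title[Nonlocal large deviations for generalized ASEP]{Steady States of the Generalized Asymmetric Exclusion Process: Nonlocal Large Deviations from Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that the translation invariant stationary measures of generalized ASEP, with room for $N\geq2$ particles per site, have nonlocal large deviations. For every asymmetry and every nontrivial density, the logarithmic moment generating functions of the density profile on two adjacent intervals fail to add up, by an amount proportional to the length. Hence the profile has no local large deviation functional, regions at macroscopic distance are correlated on the exponential scale, and the measure is not Gibbs for any absolutely summable interaction. The phenomenon persists on an open set of finite range jump rates. It also occurs for ordinary ASEP with alternating bond rates of large ratio.\\
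\indent The proof uses duality with three particles. An additive steady state would force the dual system to have a bound state in the form of an exact Bethe string. We solve the two-body conditions for such a string and show that the remaining three-body term is strictly positive.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we study the steady states of generalized ASEP (asymmetric simple exclusion process), by which we mean its translation invariant stationary measures on $\Z$. The process was introduced by Carinci, Giardin\`a, Redig and Sasamoto \cite{CGRS}. It allows $N$ particles per site and has an asymmetry parameter $q$. We show that for $N\geq2$ and $q\neq1$ every nontrivial steady state has nonlocal large deviations. Although the system is infinite and homogeneous, the cost of an atypical density profile is not the sum of the costs of its parts.

Generalized ASEP underlies the hierarchy of orthogonal dualities of Groenevelt and Wagenaar \cite{GW}. Their generalized dynamic ASEP is dual to it, and reduces to it wherever the height function is far from zero. The orthogonality measures in that hierarchy are reversible and carry no current. The steady states, which govern transport, are much less understood. For $N=1$ the extremal ones are Bernoulli measures \cite{Li}, and for $q=1$ they are products of binomials. In all other cases they are not product measures \cite[Theorem 3.1]{CGRS}. The known convergence to the KPZ equation \cite{CST} concerns the limit $q\to1$. To our knowledge, no result on the range of their correlations at fixed $q$ has been published.

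This is an instance of a general problem for the driven lattice gases of Katz, Lebowitz and Spohn \cite{KLS}: how much of equilibrium thermodynamics survives in a state that carries a current? Whether such states are Gibbs measures is discussed in \cite{ELS}, see also \cite{vEFS}. Asselah \cite{As} proved that if one steady state is Gibbs, then all are mixtures of Gibbs measures. A weaker property than the Gibbs property is \emph{additivity}, meaning that macroscopic parts of the system are independent to leading exponential order. It is the starting point for defining a chemical potential out of equilibrium \cite{BDD}. If the driving field is inversely proportional to the system size, the large deviation functional of the density is indeed the local equilibrium free energy \cite{BFG}.

The nonlocal functionals we know of have a specific source. They come from boundary reservoirs \cite{DLS1,DLS2}, from a second conserved quantity \cite{Sp,Ga}, or from a weak contact between two systems \cite{GuBe}. In two or more dimensions, anisotropy is expected to produce long range correlations \cite{GLMS}. None of these mechanisms is present here. Generalized ASEP is one-dimensional and has one conserved quantity. Its rates have nearest neighbor range, are positive in both directions, and satisfy local detailed balance in a uniform field.\\

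Let us describe the results. We measure the failure of additivity on the length scale $\ell$ by a quantity $\Gamma_\nu(\ell)$, which only involves the macroscopic density profile. It vanishes for product measures, and it is $o(\ell)$ for Gibbs measures and for measures with a local large deviation functional. The main result, Theorem \ref{Thm:main}, says that
\[
\Gamma_\nu(\ell)\geq c\,\ell
\]
for every nontrivial steady state $\nu$, every $N\geq2$ and every $q\neq1$. No small parameter is involved. Theorem \ref{Thm:perturbation} extends this to all sufficiently small finite range perturbations of the rates, so the conclusion is not an accident of the $\mathcal U_q(\mathfrak{sl}_2)$ symmetry. Theorem \ref{Thm:alternating} gives an example with at most one particle per site.

The proof needs no information on $\nu$ besides its invariance. Let $h$ be the height function. By duality, the products $q^{h_{x_1}+h_{x_2}+h_{x_3}}$ evolve according to a system of three particles. If $\nu$ were additive, then their expectations, with suitable reference factors far away, would behave as $z_1^{x_1}z_2^{x_2}z_3^{x_3}$. Stationarity would turn this exponential into an eigenfunction of the dual system. The eigenvalue equation at pair collisions determines $z_1$ and $z_3$ in terms of $z_2$, which leaves no freedom at triple collisions. For $N=1$ the triple condition holds automatically, since the process is solvable by Bethe ansatz. For $N\geq2$ it always fails.

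The closed equations we use are a form of the self-duality in \cite{CGRS}, in the style of \cite{BCS}. The appearance of strings in exponential moments of the height goes back to Kardar \cite{Ka}. Tilting a stationary measure differently on the two sides of a point is the idea behind the identities of Rains \cite{Ra} and of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} for product measures. We use that idea in the opposite direction, as a constraint on an unknown measure.

\subsection{Outlook}
We do not compute the large deviation functional, and we do not show that it is the same along all subsequences. Our results also say nothing about the decay of the two-point function. It is natural to expect that nonlocality is generic among one-dimensional driven lattice gases, but we prove it only on an open set. It would also be interesting to find the dynamical large deviation functional of generalized ASEP. We expect it to differ from the Jensen--Varadhan functional, as was argued for other models in \cite{BaFe}.

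\subsection{Outline of the paper}
Section \ref{sec:ASEP} recalls the process. Section \ref{sec:results} states all results and does not require duality. In Section \ref{sec:duality} we analyze the dual three-particle system, and Section \ref{sec:coupling} collects coupling estimates. These are combined in Section \ref{sec:proofs}. The appendix contains the computation of the three-body term.

\subsection{Preliminaries and notations}
Reflecting the lattice replaces $q$ by $q^{-1}$, so we fix $q\in(0,1)$ and put $\theta=-\log q$. We write
\[
[a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad \{a\}=q^a+q^{-a},
\]
and use without comment the identities
\begin{gather*}
[2][a]=[a+1]+[a-1],\qquad \{a\}=[a+1]-[a-1],\\
\{a\}\{b\}=\{a+b\}+\{a-b\},\qquad [a][b]-[a+c][b-c]=[c][a-b+c].
\end{gather*}
Intervals are intervals in $\Z$, and $\nu(f)$ is the expectation of $f$ under $\nu$. For triples $x$ and $z$ we write $z^x=z_1^{x_1}z_2^{x_2}z_3^{x_3}$. The constants $c,C$ are positive and may change from line to line.

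\section{Generalized ASEP}\label{sec:ASEP}
We use the rates and the height convention of \cite{GW}.
\begin{Definition}
$\ASEP$ is the Markov process on $\Omega=\{0,\ldots,N\}^{\Z}$ with the following jumps. If $(\eta_{k-1},\eta_k)=(a,b)$, a particle jumps from $k-1$ to $k$ at rate $c^+(a,b)$ and from $k$ to $k-1$ at rate $c^-(a,b)$, where
\[
c^+(a,b)=q^{a-b-N-1}[a][N-b],\qquad c^-(a,b)=q^{a-b+N+1}[N-a][b].
\]
A \emph{steady state} is a translation invariant stationary probability measure $\nu$. Its density is $\nu(\eta_0)$.
\end{Definition}
The height function is defined by $h_k-h_{k+1}=2\eta_k-N$, with $h_0=0$ at time zero. A jump from $k-1$ to $k$ raises $h_k$ by $2$, and the opposite jump lowers it by $2$. We put
\[
Z_k=q^{h_k},\qquad J_k(t)=h_k(t)-h_k(0),\qquad S[j,k)=\sum_{j\leq i<k}(2\eta_i-N),
\]
so that $Z_k/Z_j=e^{\theta S[j,k)}$ for $j\leq k$. In terms of $u=Z_{k-1}/Z_k=q^{2a-N}$ and $v=Z_{k+1}/Z_k=q^{N-2b}$ the rates are
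\begin{equation}\label{eq:rates}
c^+=q^{-1}\frac{(q^{-N}-u)(q^{-N}-v)}{(q^{-1}-q)^2},\qquad c^-=q\,\frac{(u-q^N)(v-q^N)}{(q^{-1}-q)^2}.
\end{equation}
In particular, for fixed $h_k$ the rate $c^+$ is increasing and $c^-$ is decreasing in $h_{k-1}$ and $h_{k+1}$.

\section{Nonlocality of the steady states}\label{sec:results}
\subsection{Additivity}
For an interval $I$ define
\[
d_I(\eta,\eta')=\sup_{[j,k)\subset I}\Big|\sum_{j\leq i<k}(\eta_i-\eta'_i)\Big|.
\]
Two configurations with $d_I=o(|I|)$ have the same macroscopic density profile on $I$.
\begin{Definition}
A function $f$ on $\Omega$ is \emph{macroscopic on $I$} if $|f(\eta)-f(\eta')|\leq12\,\theta\,d_I(\eta,\eta')$ for all $\eta,\eta'$. The \emph{additivity defect} of a probability measure $\nu$ is
\[
\Gamma_\nu(\ell)=\sup\big|\log\nu(e^{f+g})-\log\nu(e^f)-\log\nu(e^g)\big|,
\]
where $f$ and $g$ are macroscopic on two disjoint adjacent intervals of total length at most $\ell$.
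\end{Definition}
Let $\psi_\nu(\ell)$ be the same supremum over \emph{all} functions $f$ and $g$ of the configurations in the two intervals. Then $\Gamma_\nu\leq\psi_\nu$.

By a \emph{Gibbs measure} we mean a solution of the DLR equations for a translation invariant interaction $(\Upsilon_A)$ with $\sum_{A\ni0}\|\Upsilon_A\|_\infty<\infty$, see \cite{Ge}. Changing the configuration outside $I$ changes the conditional probabilities in $I$ by at most a factor $\exp(4\sum\|\Upsilon_A\|_\infty)$, where $A$ runs over the sets meeting both $I$ and its complement. This sum is $o(|I|)$. So a Gibbs measure satisfies
\begin{equation}\label{eq:Gibbs}
\psi_\nu(\ell)=o(\ell),\qquad\text{and every configuration on $I$ has probability at least }e^{-C|I|}.
\end{equation}

\subsection{Main result}
\begin{theorem}\label{Thm:main}
Let $N\geq2$, $q\in(0,1)$ and $\varrho_0>0$. There exist $c>0$ and $\ell_0$ such that every steady state $\nu$ of $\ASEP$ with density in $[\varrho_0,N-\varrho_0]$ satisfies
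\begin{equation}\label{eq:main}
\Gamma_\nu(\ell)\geq c\,\ell\qquad\text{for all }\ell\geq\ell_0.
\end{equation}
\end{theorem}
The proof is given in Section \ref{sec:proofs}. To state the consequences, let $H_\ell(j/\ell)=\ell^{-1}\sum_{0\leq k<j}\eta_k$, interpolated linearly on $[0,1]$. This is an element of the set $\mathcal H$ of nondecreasing $N$-Lipschitz functions vanishing at $0$, which is compact in the uniform norm. By compactness, every sequence of lengths has a subsequence along which $H_\ell$ satisfies a large deviation principle with speed $\ell$ \cite[Section 4.1]{DZ}. We call a rate function \emph{local} if it has the form $\int_0^1\iota(H'(u))\,du$ with $\iota:[0,N]\to[0,\infty]$.

\begin{corollary}\label{Cor:main}
Let $\nu$ be a steady state of $\ASEP$, $N\geq2$, with density in $(0,N)$.
\begin{enumerate}[label=(\roman*)]
\item No rate function of $H_\ell$, along any subsequence, is local.
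\item There is $c>0$ such that for all large $\ell$ there are events $A$ and $B$ of positive probability, depending on the sites in $[-\ell,-c\ell]$ and $[c\ell,\ell]$ respectively, with
\[
\frac{\nu(A\cap B)}{\nu(A)\nu(B)}\notin[e^{-c\ell},e^{c\ell}].
\]
\item The measure $\nu$ is not Gibbs. It is also not a sitewise function of an irreducible aperiodic finite Markov chain.
\end{enumerate}
\end{corollary}

\begin{remark}\*
\begin{itemize}
\item For $N=1$ or $q=1$ there are product steady states at all densities. So the theorem identifies exactly which generalized ASEPs have nontrivial additive steady states.
\item The theorem is not about mixtures of different densities. Start the process from a periodic configuration of density $N/2$, averaged over translations. Lemma \ref{lem:closure} with $n=1$ gives $\E Z_0(t)\leq Ce^{-([2N]-2[N])t}$, so $\E h_0(t)$ grows linearly by Jensen's inequality. A Ces\`aro limit is therefore a steady state with positive current. Some of its extremal components have density in $(0,N)$, and the theorem applies to those.
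\item The constant $12\theta$ tends to $0$ as $q\to1$. So for a weak drive, additivity already fails for very small tilts.
\end{itemize}
\end{remark}

\subsection{Perturbations}
An \emph{$\varepsilon$-perturbation} of $\ASEP$ is a process on $\Omega$ with nearest neighbor jumps whose rates are translation invariant, have finite range, and differ from $c^\pm$ by at most $\varepsilon$. Jumps out of $\Omega$ have rate zero. Such a process need not be attractive or have any duality.
\begin{theorem}\label{Thm:perturbation}
Let $N\geq2$ and $q\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item For every $\varrho_0>0$ there is $\varepsilon>0$ such that, for every $\varepsilon$-perturbation, all steady states with density in $[\varrho_0,N-\varrho_0]$ satisfy \eqref{eq:main} and the conclusions of Corollary \ref{Cor:main}.
\item There is $\varepsilon>0$ such that no $\varepsilon$-perturbation has a Gibbs steady state, at any density.
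\end{enumerate}
In both cases $\varepsilon$ is independent of the range of the rates. The constants $c$ and $\ell_0$ may depend on the perturbation.
\end{theorem}

\subsection{ASEP with alternating rates}
Consider ordinary ASEP on $\{0,1\}^\Z$, where a particle crosses the bond $(j,j+1)$ to the right at rate $q^{-1}r_j$ and to the left at rate $qr_j$. Take $r_j=\lambda$ for even $j$ and $r_j=1$ for odd $j$. A steady state is now a stationary measure that is invariant under the shift by two sites. Let $\eta_k\in\{0,1,2\}$ be the number of particles in the block $\{2k,2k+1\}$.
\begin{theorem}\label{Thm:alternating}
Let $q\in(0,1)$ and $\varrho_0>0$. For all sufficiently large $\lambda$, the law of $\eta$ in every steady state with $\nu(\eta_0)\in[\varrho_0,2-\varrho_0]$ satisfies \eqref{eq:main} and the conclusions of Corollary \ref{Cor:main}. For all sufficiently large $\lambda$, no steady state is Gibbs for a $2$-periodic absolutely summable interaction.
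\end{theorem}

\section{Duality and the three-body problem}\label{sec:duality}
From now on $N\geq2$.
\subsection{Closed equations}
Define
\[
\Phi_n(u,v)=[n]\Big([N+1-n](u+v)+[n-1]uv-[2N+1-n]\Big).
\]
\begin{lemma}\label{lem:closure}
The generator of $\ASEP$ maps $Z_k^n$ to $Z_k^n\,\Phi_n(Z_{k-1}/Z_k,Z_{k+1}/Z_k)$.
\end{lemma}
\begin{proof}
It multiplies $Z_k^n$ by $(q^{2n}-1)c^++(q^{-2n}-1)c^-$. By \eqref{eq:rates} this equals
\[
\frac{[n]}{q^{-1}-q}\Big(q^{1-n}(u-q^N)(v-q^N)-q^{n-1}(q^{-N}-u)(q^{-N}-v)\Big)=\Phi_n(u,v).\qedhere
\]
\end{proof}
Let $W=\{x\in\Z^3\mid x_1\leq x_2\leq x_3\}$, let $W_r=W\cap[-r,r]^3$, and write $Z^x=Z_{x_1}Z_{x_2}Z_{x_3}$. We view $x$ as three dual particles and define a matrix $\A$ on $W$. Each site occupied by $n$ dual particles contributes:
\begin{itemize}
\item the entry $[n][N+1-n]$ for moving its first particle one step to the left;
\item the same entry for moving its last particle one step to the right;
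\item the entry $[n][n-1]$ for making both moves at once;
\item the term $-[n][2N+1-n]$ to the diagonal.
\end{itemize}
Since $n\leq3\leq N+1$, the off-diagonal entries are nonnegative. Hence $P_t=e^{t\A}$ has nonnegative entries.
\begin{proposition}\label{prop:duality}
For $\ASEP$, all $\eta\in\Omega$ and all $x\in W$,
\[
\E_\eta[Z^x(t)]=\sum_{y\in W}P_t(x,y)Z^y(0).
\]
\end{proposition}
\begin{proof}
A jump changes only one $Z_k$. So by Lemma \ref{lem:closure} the left-hand side $F(t,x)$ solves $\partial_tF=\A F$. Since $|J_k(t)|$ is at most twice a Poisson variable, $F(t,x)\leq e^{Ct}Z^x(0)$. The operator $\A$ is bounded for the norm $\sup_x|F(x)|/Z^x(0)$, so the solution is unique.
\end{proof}
As $\A$ has bounded entries and finite range, we also have, for $t\geq1$,
\begin{equation}\label{eq:tails}
P_t(x,x)\geq e^{-Ct},\qquad\sum_yP_t(x,y)\,e^{(N\theta+1)|y-x|_1}\leq e^{Ct}.
\end{equation}

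\subsection{Strings}
For $z\in(0,\infty)^3$, the matrix $\A$ multiplies the function $x\mapsto z^x$ by $E+U(x)$, where $E=\sum_i\Phi_1(1/z_i,z_i)$ and
\[
U(x)=\begin{cases}0&\text{if }x_1<x_2<x_3,\\
G(z_1,z_2)&\text{if }x_1=x_2<x_3,\\
G(z_2,z_3)&\text{if }x_1<x_2=x_3,\\
V&\text{if }x_1=x_2=x_3.\end{cases}
\]
Here $V=\Phi_3(1/z_1,z_3)-E$ and
\begin{equation}\label{eq:G}
\begin{split}
G(z_1,z_2)&=\Phi_2(1/z_1,z_2)-\Phi_1(1/z_1,z_1)-\Phi_1(1/z_2,z_2)\\
&=[N-2]\big(z_1^{-1}+z_2\big)-[N]\big(z_1+z_2^{-1}\big)+[2]z_2/z_1+\{2N-1\}.
\end{split}
\end{equation}
Note that
\begin{equation}\label{eq:Gdiag}
G(z_2,z_2)=\{N-1\}\big(\{N\}-z_2-z_2^{-1}\big)>0\qquad\text{if }q^N<z_2<q^{-N}.
\end{equation}
The function $z^x$ is an eigenfunction, i.e.~an exact Bethe string, if $U$ vanishes identically. The following lemma excludes this. It is proved in Appendix \ref{app:V}.
\begin{lemma}\label{lem:V}
Let $z_1\geq z_2\geq z_3>0$ and $q^N<z_2<q^{-N}$. If $G(z_1,z_2)=G(z_2,z_3)=0$, then $z_1>z_2>z_3$ and $V>0$.
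\end{lemma}

\subsection{Growth rates}
We now show that the failure of the eigenvalue equation is visible on the exponential scale. Define
\[
\Lambda_t(x;z)=\sum_{y\in W}P_t(x,y)z^{y-x},
\]
and for $0<s\leq N\theta$ let $\mathcal Z_s$ be the compact set of $z$ with $q^{-N}\geq z_1\geq z_2\geq z_3\geq q^N$ and $|\log z_2|\leq N\theta-s$.
\begin{proposition}\label{prop:growth}
There exist $\gamma>0$, $K$ and $t_0$, depending only on $q$, $N$ and $s$, such that for all $z\in\mathcal Z_s$ and $t\geq t_0$ there are $x,x'\in W_{Kt}$ with
\[
\Lambda_t(x;z)\geq e^{\gamma t}\Lambda_t(x';z).
\]
\end{proposition}
\begin{proof}
First fix $z$. Let $\xi$ be the Markov chain on $W$ that jumps from $x$ to $y\neq x$ at rate $\A(x,y)z^{y-x}$, and let $\widehat\E$ denote its expectation. By the Feynman--Kac formula,
\begin{equation}\label{eq:FK}
e^{-Et}\Lambda_t(x;z)=\widehat\E_x\Big[\exp\int_0^tU(\xi(t'))\,dt'\Big].
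\end{equation}
The rates of $\xi$ and $|U|$ are bounded by a constant $\bar u$, uniformly in $z$. Put $r=\lfloor Kt\rfloor$. We choose $K$, independent of $z$, so that the probability of at least $r/2$ jumps before time $t\geq1$ is at most $e^{-(2\bar u+1)t}$. This event contributes at most $e^{-(\bar u+1)t}$ to \eqref{eq:FK}, while \eqref{eq:FK} is at least $e^{-\bar ut}$. So at the cost of a bounded factor we may assume that particles starting at distance $r$ do not meet. In particular, \eqref{eq:FK} is bounded above and below by positive constants for $x=(-r,0,r)$. It remains to find a starting point for which it grows or decays exponentially.

\emph{Case 1: $G=G(z_1,z_2)\neq0$.} Start from $(0,0,r)$. Until the third particle is met, $Y=\xi_2-\xi_1$ is a Markov chain. From $Y\geq1$ it steps down at rate $b=[N](z_1+z_2^{-1})$ and up at rate $pb$, where $p=z_2/z_1\leq1$. From $0$ it jumps to $1$ or $2$. Up to a bounded factor, \eqref{eq:FK} equals $\widehat\E[e^{GT}]$, where $T$ is the time this chain spends at $0$ before time $t$. Its generator plus the potential $G\,1_{\{Y=0\}}$ multiplies the function $\omega^Y$ by
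\[
b(1-\omega)(\omega^{-1}-p)\quad\text{if }Y\geq1,\qquad G+O(|1-\omega|)\quad\text{if }Y=0.
\]
If $G>0$, take $\omega<1$ close to $1$. Both numbers are then at least some $\gamma'>0$, so
\[
\widehat\E[e^{GT}]\geq\widehat\E[e^{GT}\omega^{Y(t)}]\geq e^{\gamma't}.
\]
If $G<0$, then $p<1$ by \eqref{eq:Gdiag}. For $\omega>1$ close to $1$ both numbers are at most some $-\gamma'<0$, and in the same way $\widehat\E[e^{GT}]\leq e^{-\gamma't}$.

\emph{Case 2: $G(z_2,z_3)\neq0$.} This is the mirror image of Case 1, starting from $(-r,0,0)$.

\emph{Case 3: $G(z_1,z_2)=G(z_2,z_3)=0$.} By Lemma \ref{lem:V}, $U$ equals $V>0$ on the diagonal $x_1=x_2=x_3$ and vanishes elsewhere. Start from $(0,0,0)$. By Jensen's inequality it suffices to show that the expected time on the diagonal grows linearly.

Separated particles have drifts $v_i=[N](z_i-z_i^{-1})$, and $v_1>v_2>v_3$ by Lemma \ref{lem:V}. When $x_1=x_2<x_3$, the drift vector is $(v_1-A_1,v_2+A_2,v_3)$ with
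\[
A_1=[N]z_1+[N-2]z_1^{-1}+[2]z_2/z_1>0,\qquad A_2=[N]z_2^{-1}+[N-2]z_2+[2]z_2/z_1>0.
\]
Similarly, when $x_1<x_2=x_3$ it is $(v_1,v_2-A_3,v_3+A_4)$ with $A_3,A_4>0$. Choose weights $w_i>0$ with $w_1A_1=w_2A_2$ and $w_2A_3=w_3A_4$, and let
\[
Q(x)=\sum_{i<j}w_iw_j(x_j-x_i)^2.
\]
If $x_i=x_{i+1}$, then $\partial_iQ/w_i=\partial_{i+1}Q/w_{i+1}$. So the extra drifts at pair collisions are orthogonal to $\nabla Q$, and on the diagonal $\nabla Q=0$. The generator of $\xi$ therefore maps $Q$ to a function bounded above by
\[
2\sum_{i<j}w_iw_j(x_j-x_i)(v_j-v_i)+C\leq C-c\,(x_3-x_1).
\]
Dynkin's formula gives $\int_0^t\widehat\E[\xi_3-\xi_1]\,dt'\leq Ct/c$. Hence the chain spends on average at least half of its time in $\{x_3-x_1\leq2C/c\}$. This set is finite up to translation, and the diagonal can be reached from each of its points. So from this set the chain is on the diagonal one time unit later with probability at least some $p_0>0$. The expected time on the diagonal is thus at least $p_0(t-1)/2$.

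This proves the claim for fixed $z$. Finally, $\log\Lambda_t(x;z)$ is convex in $\log z$, and it is $O(t)$ on compact sets, uniformly in $x$. So it is $Ct$-Lipschitz in $\log z$ on $\mathcal Z_s$. The estimate for one $z$ therefore extends to a neighborhood with half the exponent, and compactness finishes the proof.
\end{proof}

\section{Coupling estimates}\label{sec:coupling}
To treat all three theorems at once, we call a \emph{lattice gas} a Markov process $\sigma(t)$ on $\mathcal S^\Z$, with $\mathcal S$ finite, that has the following properties. Its rates are translation invariant and have finite range. The state $\sigma_k$ determines an occupation number $\eta_k\in\{0,\ldots,N\}$. A transition affects at most two neighboring sites, and it either preserves $\eta$ or moves one particle between them. Then $h_k$, $Z_k$ and $J_k$ are defined as before.

We construct such a process from independent Poisson marks of bounded intensity at each $k\in\Z$, each mark triggering a local update \cite{Li}. Then $|J_k(t)|$ is at most twice the number of marks at $k$ before time $t$.

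\begin{lemma}\label{lem:comparison}
Let $t\geq1$, and let $J_1,\ldots,J_5,J_1',\ldots,J_5'$ be random variables, each bounded in absolute value by twice a Poisson variable of mean at most $C_0t$. For every $A$ there is $M=M(q,A,C_0)$ with the following property. If $\Prob(|J_i-J_i'|>u)\leq e^{-Mt}$ for all $i$, then for all $|a_i|\leq A$,
\[
\Big|\log\E\big[q^{\sum a_iJ_i}\big]-\log\E\big[q^{\sum a_iJ'_i}\big]\Big|\leq5A\theta u+1.
\]
\end{lemma}
\begin{proof}
Call the two random variables $Q$ and $Q'$. Their second moments are at most $e^{Ct}$ by H\"older's inequality, and their means are at least $e^{-Ct}$ by Jensen's inequality. By Cauchy--Schwarz,
\[
\E Q\leq e^{5A\theta u}\,\E Q'+\big(5e^{(C-M)t}\big)^{1/2}.
\]
For large $M$ the last term is at most $\E Q'$. The same holds with $Q$ and $Q'$ exchanged.
\end{proof}

Let $J_k^r(t)$ be the value of $J_k(t)$ after deleting all marks at distance at least $r$ from $k$.
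\begin{lemma}\label{lem:locality}
For every lattice gas and every $M$ there is $K_0$ such that $\Prob(J_k(t)\neq J_k^r(t))\leq e^{-Mt}$ for all initial states, $t\geq1$ and $r\geq K_0t$.
\end{lemma}
\begin{proof}
If the two differ, there is a sequence of marks with decreasing times and steps of bounded size that leads from $k$ to distance $r$. It has length $j\geq cr$. The expected number of such sequences of length $j$ is at most $(Ct)^j/j!$, and $\sum_{j\geq cr}(Ct)^j/j!\leq e^{eCt-cr}$.
\end{proof}

For $\ASEP$ and its perturbations with $\varepsilon\leq1$ we use the following marks. Let $\bar c=1+\max c^\pm$. At each $k$, take up marks and down marks from two Poisson processes of unit intensity on $[0,\infty)\times[0,\bar c]$. An up mark $(t,u)$ raises $h_k$ by $2$ if $u$ is smaller than the current rate of that jump, and down marks act likewise.

For $\ASEP$ each update is monotone on height functions with $h-h'\in2\Z$. Indeed, if $h\leq h'$ and $h_k=h_k'$, this follows from \eqref{eq:rates}. If $h_k\leq h'_k-2$, one mark cannot reverse the order. The updates also commute with adding an even constant. So an update at $k$ satisfies
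\begin{equation}\label{eq:contraction}
|h_k-h_k'|\text{ after the update}\ \leq\max_{|j-k|\leq1}|h_j-h'_j|\text{ before the update},
\end{equation}
and $\sup_k|h_k-h_k'|$ does not increase in time.

\begin{lemma}\label{lem:perturbation}
For all $M,\delta'>0$ there is $\varepsilon>0$ such that the following holds. If $h$ is $\ASEP$ and $\tilde h$ is an $\varepsilon$-perturbation, built from the same initial state and the same marks, then
\[
\Prob\big(|\tilde h_k(t)-h_k(t)|>2\delta't\big)\leq e^{-Mt}.
\]
\end{lemma}
\begin{proof}
Call a mark $(t,u)$ \emph{bad} if $u$ is within $\varepsilon$ of one of the finitely many values of $c^+$ (for up marks) or $c^-$ (for down marks). Bad marks occur at rate at most $\varepsilon'=4(N+1)^2\varepsilon$ per site. At any other mark, $\tilde h$ is updated by the rule of $\ASEP$, so \eqref{eq:contraction} applies. At a bad mark $|\tilde h_k-h_k|$ increases by at most $2$.

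A \emph{chain} is a sequence of marks with decreasing times in $[0,t]$ that starts at $k$ and makes spatial steps of size at most one. Tracing back in time, $|\tilde h_k(t)-h_k(t)|$ is at most twice the maximal number of bad marks in a chain. Give each chain the weight $e^{b\cdot\#\text{bad}}$. The expected total weight is at most
\[
\sum_{j\geq0}\frac{(3t)^j}{j!}(2\bar c+\varepsilon'e^b)^j=\exp\big(3t(2\bar c+\varepsilon'e^b)\big).
\]
Take $b=(M+6\bar c+3)/\delta'$ and $\varepsilon'\leq e^{-b}$, and apply Markov's inequality.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\subsection{From additivity to strings}
\begin{Definition}
A lattice gas is \emph{$\delta$-close} to $\ASEP$ if for all large $t$, uniformly in the initial states $\sigma,\sigma'$ and in $x\in W$,
\begin{gather}
\Big|\log\E_\sigma[Z^x(t)]-\log\sum_yP_t(x,y)Z^y(0)\Big|\leq\delta t,\label{eq:C1}\\
\Big|\log\E_\sigma\big[q^{-\frac32J_0(t)}\big]-\log\E_{\sigma'}\big[q^{-\frac32J_0(t)}\big]\Big|\leq3\theta\,d_\Z(\eta,\eta')+\delta t.\label{eq:C2}
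\end{gather}
\end{Definition}
\begin{proposition}\*\label{prop:criterion}
\begin{enumerate}[label=(\roman*)]
\item For every $\varrho_0>0$ there is $\delta>0$ such that for each $\delta$-close lattice gas, the law of $\eta$ in all steady states with density in $[\varrho_0,N-\varrho_0]$ satisfies \eqref{eq:main}.
\item There is $\delta>0$ such that no $\delta$-close lattice gas has a Gibbs steady state.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\nu$ be a steady state as in (i), or a Gibbs steady state in case (ii). Let $L$ be a large multiple of $4$. Put $D=\Gamma_\nu(3L)$ in case (i) and $D=\psi_\nu(3L)$ in case (ii), where $\psi_\nu$ refers to functions of $\sigma$. We show that $D\geq cL$. This proves (i), since $\Gamma_\nu$ is nondecreasing, and it contradicts \eqref{eq:Gibbs} in case (ii).

\emph{Step 1: choice of $z$.} The function
\[
\varphi(a)=\frac1{2L}\log\nu\big(e^{a\theta S[0,2L)}\big)
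\]
is convex and $N\theta$-Lipschitz, and $\varphi(0)=0$. For $\alpha\in\R$ define
\[
\log z_i=\varphi(\alpha+\tfrac52-i)-\varphi(\alpha+\tfrac32-i),\qquad i=1,2,3.
\]
Then $q^{-N}\geq z_1\geq z_2\geq z_3\geq q^N$.

In case (i) we take $\alpha=0$. If $\varrho$ is the density, then $a\theta(2\varrho-N)\leq\varphi(a)\leq|a|N\theta$. Hence $\theta(\varrho-N)\leq\log z_2\leq\theta\varrho$, and $z\in\mathcal Z_s$ with $s=\theta\varrho_0$.

In case (ii), \eqref{eq:Gibbs} gives $\varphi(a)\geq|a|N\theta-C$. So there is an $\alpha$, bounded uniformly in $L$, with $z_2=1$. Then $z\in\mathcal Z_s$ with $s=N\theta$.

Let $\gamma$ and $K$ be given by Proposition \ref{prop:growth}. They depend only on $q$, $N$ and $s$. Put $t=L/K_1$, where $K_1\geq4K$ is a large constant that may depend on the lattice gas and on the bound for $\alpha$. We write $F\doteq F'$ if
\[
|\log F-\log F'|\leq C_*(D+\delta t+1)
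\]
with an absolute constant $C_*$.

\emph{Step 2: static estimates.} Let $a\in\{\alpha\pm\frac12,\alpha\pm\frac32\}$ and
\[
R(\ell)=\log\nu\big(e^{a\theta S[0,\ell)}\big)-\ell\varphi(a),\qquad0\leq\ell\leq2L.
\]
In case (i) the function $a\theta S[j,k)$ is $2|a|\theta$-Lipschitz for $d_{[j,k)}$. So in both cases
\[
|R(\ell+\ell')-R(\ell)-R(\ell')|\leq D,\qquad R(2L)=0.
\]
Let $R_*=\max|R|$. Doubling gives $|R(\ell)|\leq(R_*+D)/2$ for $\ell\leq L$. For $\ell>L$ we have $|R(\ell)|\leq|R(2L-\ell)|+D$. Together these give $R_*\leq3D$.

For $x\in W$ define the observable
\[
O_x=Z^x\,Z_{-L}^{-\alpha-3/2}\,Z_L^{\alpha-3/2}.
\]
Its exponents sum to zero, so it is a function of $\eta$. For $x\in W_{L/2}$,
\begin{equation}\label{eq:O}
\theta^{-1}\log O_x=(\alpha+\tfrac32)S[-L,x_1)+(\alpha+\tfrac12)S[x_1,x_2)+(\alpha-\tfrac12)S[x_2,x_3)+(\alpha-\tfrac32)S[x_3,L).
\end{equation}
Write $O_x=O^-O^0_xO^+$, where the three factors collect the sites in $[-L,-L/2)$, $[-L/2,L/2)$ and $[L/2,L)$. In case (i), the part of $\log O_x$ coming from any interval is $8\theta$-Lipschitz. Splitting at $x_1,x_2,x_3$ and using $R_*\leq3D$, we obtain
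\begin{equation}\label{eq:static}
\nu(O_x)\doteq B_1z^x,\qquad\nu(O_x^0)\doteq B_2z^x,\qquad x\in W_{L/2},
\end{equation}
where $B_1$ and $B_2$ do not depend on $x$.

\emph{Step 3: stationarity.} Let $x\in W_{Kt}$. Stationarity of $\nu$ gives
\[
\nu(O_x)=\nu\Big(O_x\,\E_\sigma\big[q^{J_{x_1}+J_{x_2}+J_{x_3}}\,q^{-(\alpha+3/2)J_{-L}}\,q^{(\alpha-3/2)J_L}\big]\Big),
\]
with all currents taken at time $t$. If $K_1$ is large, Lemmas \ref{lem:comparison} and \ref{lem:locality} allow us to replace each $J_k$ by $J_k^{L/4}$. The three factors then use disjoint sets of marks, so they are independent. Set
\[
b_-(\sigma)=\E_\sigma\big[q^{-(\alpha+3/2)J^{L/4}_{-L}}\big],\qquad b_+(\sigma)=\E_\sigma\big[q^{(\alpha-3/2)J^{L/4}_{L}}\big].
\]
For large $L$, these depend only on the sites in $I_-=[-3L/2,-L/2)$ and $I_+=[L/2,3L/2)$ respectively. In the first factor we restore the deleted marks and apply \eqref{eq:C1}. This gives
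\begin{equation}\label{eq:stationarity}
\nu(O_x)\doteq\sum_{y\in W_{L/2}}P_t(x,y)\,\nu(O_yb_-b_+).
\end{equation}
Here we dropped the terms with $y\notin W_{L/2}$. Since $O_y/O_x\leq e^{N\theta|y-x|_1}$, it follows from \eqref{eq:tails} that for large $K_1$ these terms make up at most half of $\sum_yP_t(x,y)O_y$, for every configuration.

\emph{Step 4: separating the boundary.} We claim that
\begin{equation}\label{eq:split}
\nu(O_yb_-b_+)\doteq\nu(O^-b_-)\,\nu(O_y^0)\,\nu(O^+b_+),\qquad y\in W_{L/2}.
\end{equation}
In case (ii) this follows from the definition of $\psi_\nu$. In case (i), apply \eqref{eq:C2} to configurations that agree outside $I_\pm$. With Lemmas \ref{lem:comparison} and \ref{lem:locality} we get
\[
|\log b_\pm(\sigma)-\log b_\pm(\sigma')|\leq3\theta\,d_{I_\pm}(\eta,\eta')+\delta t+2.
\]
So $\log b_\pm$ is within $\delta t+2$ of the $3\theta$-Lipschitz function
\[
\eta\mapsto\min_{\sigma'}\big(\log b_\pm(\sigma')+3\theta\,d_{I_\pm}(\eta,\eta')\big).
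\]
After this replacement, all functions that occur when we split at $-L/2$ and at $L/2$ are $11\theta$-Lipschitz. They are therefore macroscopic, and \eqref{eq:split} follows.

\emph{Step 5: conclusion.} Insert \eqref{eq:split} and \eqref{eq:static} into \eqref{eq:stationarity}, and use \eqref{eq:tails} to restore the sum over all of $W$. We find
\[
\Lambda_t(x;z)\doteq\frac{B_1}{B_2\,\nu(O^-b_-)\,\nu(O^+b_+)}\qquad\text{for all }x\in W_{Kt}.
\]
The right-hand side does not depend on $x$. Proposition \ref{prop:growth} now gives $\gamma t\leq2C_*(D+\delta t+1)$. For $\delta\leq\gamma/(4C_*)$ we conclude that $D\geq\gamma L/(4C_*K_1)-1$.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{Thm:main}]
For $\ASEP$ itself, \eqref{eq:C1} holds with $\delta=0$ by Proposition \ref{prop:duality}. Two initial height functions with $h_0=h_0'=0$ differ by at most $2d_\Z(\eta,\eta')$ everywhere. By \eqref{eq:contraction}, $|J_0-J_0'|\leq2d_\Z(\eta,\eta')$ at all times. So \eqref{eq:C2} also holds with $\delta=0$, and Proposition \ref{prop:criterion}(i) applies.
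\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:main}]
We only use translation invariance and \eqref{eq:main}.

(i) Suppose that a large deviation principle with a local rate function holds along a subsequence. Choose $f_\ell,g_\ell$ that attain $\Gamma_\nu(\ell)$ up to an error $1$. We may assume that they are macroscopic on $[0,j_\ell)$ and $[j_\ell,\ell)$ and vanish on the empty configuration. The functions $f_\ell/\ell$ and $g_\ell/\ell$ extend to uniformly Lipschitz functions on $\mathcal H$, which depend only on the increments in the corresponding intervals. Along a further subsequence, $j_\ell/\ell\to u_0$ and these functions converge uniformly to limits $f$ and $g$. Here $f$ depends only on $H'$ on $[0,u_0]$, and $g$ only on $H'$ on $[u_0,1]$.

By Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, the three logarithms in the definition of $\Gamma_\nu$, divided by $\ell$, converge to
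\[
\sup_H\Big(f+g-\int\iota(H')\Big),\qquad\sup_H\Big(f-\int\iota(H')\Big),\qquad\sup_H\Big(g-\int\iota(H')\Big).
\]
The rate function has a zero, so $\min\iota=0$. Hence the first supremum is the sum of the other two. This contradicts \eqref{eq:main}.

(ii) Suppose that $|\log(\nu(A\cap B)/\nu(A)\nu(B))|\leq u$ for all events of positive probability depending on $[-\ell,-r]$ and $[r,\ell]$. The same bound then holds for positive functions of these sites. Translate the two intervals in the definition of $\Gamma_\nu$ so that they meet at $0$. Emptying the $r$ sites next to this point changes a macroscopic function by at most $12\theta Nr$. Hence $\Gamma_\nu(\ell)\leq u+48\theta Nr$. Now take $r$ to be a small multiple of $\ell$.

(iii) A Gibbs measure has $\Gamma_\nu(\ell)=o(\ell)$ by \eqref{eq:Gibbs}. For a function of an irreducible aperiodic finite Markov chain, the ratio in (ii) tends to $1$ uniformly.
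\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:perturbation}]
Let $\delta>0$. By Lemmas \ref{lem:comparison} and \ref{lem:perturbation}, if $\varepsilon$ is small, the logarithms of the expectations in \eqref{eq:C1} and \eqref{eq:C2} differ from those for $\ASEP$ by at most $\delta t/2$ for large $t$. The required $\varepsilon$ does not depend on the range. So every $\varepsilon$-perturbation is $\delta$-close, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:alternating}]
The blocks form a lattice gas with $\mathcal S=\{0,1\}^2$ and $N=2$. We show that for large $\lambda$ it is $\delta$-close to ASEP$(q,2)$, after multiplying all rates by $[2]^2$. The averaging below is the stochastic fusion of \cite{Ku}.

Write the generator as $L_{\mathrm s}+\lambda L_{\mathrm f}$, where $L_{\mathrm f}$ acts within blocks and $L_{\mathrm s}$ between blocks. Consider a block with $a$ particles in equilibrium for $L_{\mathrm f}$. Its right site is occupied with probability $q^{a-2}[a]/[2]$, and its left site with probability $q^{2-a}[a]/[2]$. The complementary probabilities are $q^a[2-a]/[2]$ and $q^{-a}[2-a]/[2]$. So the averaged jump rates between blocks with $a$ and $b$ particles are
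\[
q^{a-b-3}[a][2-b]\qquad\text{and}\qquad q^{a-b+3}[2-a][b].
\]
These are the rates $c^\pm$ for $N=2$.

We have $L_{\mathrm f}Z^x=0$ and $L_{\mathrm s}Z^x=w_xZ^x$, where $w_x$ depends on at most six blocks. The average of $w_x$ in the equilibrium of $L_{\mathrm f}$ is $\bar w_x=\sum_y\A(x,y)Z^y/Z^x$. So there are uniformly bounded functions $u_x$ of the same blocks with $L_{\mathrm f}u_x=\bar w_x-w_x$. For $F_x=Z^x(1+u_x/\lambda)$ and large $\lambda$ this gives
\[
\Big|(L_{\mathrm s}+\lambda L_{\mathrm f})F_x-\sum_y\A(x,y)F_y\Big|\leq\frac C\lambda F_x.
\]
Since $P_t$ has nonnegative entries, Duhamel's formula shows that $\E_\sigma[F_x(t)]$ is within a factor $e^{Ct/\lambda}$ of $\sum_yP_t(x,y)F_y(0)$. This proves \eqref{eq:C1} with $\delta=2C/\lambda$.

The contraction \eqref{eq:contraction} also holds for the ordinary height function of ASEP with bond dependent rates. Two such height functions differ initially by at most $2d_\Z(\eta,\eta')+2$, which gives \eqref{eq:C2}. Now apply Proposition \ref{prop:criterion}.
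\end{proof}

\appendix
\section{Positivity of the three-body term}\label{app:V}
We prove Lemma \ref{lem:V}. Put
\[
n=[N-1],\qquad\kappa=\frac{[N-2]}{[N]}\in[0,1),\qquad\beta=\frac{1+\kappa}{n^2}.
\]
From $[2]n=(1+\kappa)[N]$ and $n^2=\kappa[N]^2+1$ one obtains
\begin{equation}\label{eq:constants}
\begin{gathered}
{}[2]=n\beta[N],\qquad\{N-1\}=(1-\kappa)[N],\qquad\kappa\{N\}=n(1-\kappa-\beta),\\
\kappa[N+1]=n(1-\beta),\qquad[N-3]=n(\kappa-\beta),\qquad\{N-3\}=[N]\big(\kappa-\kappa^2+(1+\kappa)\beta\big).
\end{gathered}
\end{equation}
Write $z=z_2$, $p=z_2/z_1$ and $p'=z_3/z_2$. By \eqref{eq:Gdiag} we have $p,p'<1$, which is the first claim of the lemma. Define the positive numbers
\begin{gather*}
a=1-p,\qquad b=1-p',\qquad m=\{N\}-z-z^{-1},\\
X=\frac a{1-\kappa p},\qquad Y=\frac b{1-\kappa p'},\qquad M=\frac m{(1-\kappa)n}.
\end{gather*}
Note that $X,Y<1$. Finally, put
\[
\Sigma=X+Y,\qquad\Pi=XY,\qquad\Delta=\Sigma-(1+\kappa)\Pi,\qquad g=1+\kappa-\kappa\Sigma.
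\]
Then $\Delta=X(1-Y)+Y(1-\kappa X)>0$.

\subsection*{The pair conditions}
Substituting $z^{-1}=\{N\}-m-z$ in \eqref{eq:G} gives
\[
\frac{G(z_1,z_2)}{[N]}=m(1-\kappa p)-(1-\kappa)na-\frac{za(1-\kappa p)}p.
\]
The same formula holds for $G(z_2,z_3)$ with $(z,p,a)$ replaced by $(z^{-1},p',b)$. So the two conditions read
\begin{equation}\label{eq:pair}
z=\frac{n(1-X)(M-X)}X,\qquad z^{-1}=\frac{n(1-Y)(M-Y)}Y.
\end{equation}
In particular $M>X$ and $M>Y$. Adding the two equations and multiplying by $\kappa\Pi/n$ gives, by \eqref{eq:constants},
\[
\beta\Pi=g\Pi-\kappa M\Delta.
\]
Multiplying the two equations and using $(1+\kappa)(1-X)(1-Y)=g-\Delta$ gives
\[
\beta\Pi=(g-\Delta)(M-X)(M-Y).
\]
Since $(M-X)(M-Y)=M(M-\Sigma)+\Pi$, comparing these yields
\begin{equation}\label{eq:key}
g(M-\Sigma)+\kappa\Delta=\frac{\Delta(M-X)(M-Y)}M.
\end{equation}

Next let $\mu=[N+1]-z^{-1}$ and $\mu'=[N+1]-z$. We have $\mu=n+m+z$ and $m/a=nM(1-\kappa X)/X$, and similarly for $\mu'$ and $m/b$. With \eqref{eq:pair} we get
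\begin{equation}\label{eq:mu}
\frac ma=\mu-nX,\qquad\frac mb=\mu'-nY.
\end{equation}
Directly from the definitions,
\begin{equation}\label{eq:musym}
\mu+\mu'=[2][N]+m,\qquad\mu\mu'=[N]^2+[N+1]m.
\end{equation}

\subsection*{The triple term}
Subtract $G(z_1,z_2)+G(z_2,z_3)=0$ from the definition of $V$. With $z_1^{-1}=p/z$ and $z_3=p'z$ this gives
\begin{align*}
V&=[N-4](p/z+p'z)+[2][3]pp'-[2](p+p')-[N-2](z+z^{-1})+\{2N-3\}\\
&=\{N-3\}m-a\big([N][N-3]-[N-4]\mu\big)-b\big([N][N-3]-[N-4]\mu'\big)+[2][3]ab.
\end{align*}
Multiply by $m/(ab)$ and insert \eqref{eq:mu}. By \eqref{eq:musym}, the terms without $X$ and $Y$ add up to
\[
[N-3]\big([2]\mu\mu'-[N](\mu+\mu')\big)+[2][3]m=\big([N-3][N+2]+[2][3]\big)m=[N]\,n\,m.
\]
Collecting the remaining terms, we find
\[
\frac{mV}{ab\,[N]\,n}=m+[N-3]\Sigma-\kappa(X\mu'+Y\mu)+\frac{\{N-3\}}{[N]}\,n\Pi.
\]
By \eqref{eq:pair},
\[
X\mu'+Y\mu=[N+1]\Sigma-n\big(2M-(M+1)\Sigma+\Sigma^2-2\Pi\big).
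\]
Using \eqref{eq:constants} and then \eqref{eq:key}, we arrive at
\begin{align*}
\frac{mV}{ab\,[N]\,n^2}&=g(M-\Sigma)+\kappa\Delta+(1+\kappa)\beta\Pi\\
&=\frac{\Delta(M-X)(M-Y)}M+(1+\kappa)\beta\Pi.
\end{align*}
Both terms are strictly positive, so $V>0$.\qed

\begin{remark}
For $N=2$ and $z_2=1$ the pair conditions give $z_3=z_1^{-1}$ and $z_3^{-1}-z_3=(q^{-1}-q)^2$, and the result simplifies to $V=[2](1-z_3)^3$.
\end{remark}

\end{document}
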